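\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\scal}[1]{\langle#1\rangle}

\title[Locally indistinguishable maximally entangled states]{Sublinear sets of locally indistinguishable maximally entangled states}
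\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{81P45, 60B20, 15A60}
\keywords{LOCC, separable measurements, maximally entangled states, adjugate matrix, random unitaries}

\begin{document}

\begin{abstract}
The smallest known sets of orthogonal maximally entangled states in $\CC^d\otimes\CC^d$ that cannot be distinguished by local operations and classical communication (LOCC) have about $3d/4$ elements. Cosentino and Russo asked for sets of size $o(d)$. We show that they exist: in every large dimension there is such a set with at most $d/(\log d)^{1/100}$ elements, however many rounds of communication are allowed. The same set is perfectly distinguished by a separable measurement. We also prove that separable measurements distinguish any $cd/(\log d)^2$ orthogonal maximally entangled states, where the previous bound was $d^{1/4-o(1)}$.
\end{abstract}

\maketitle

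\section{Introduction}

Two distant parties receive one copy of a pure state, taken from a known orthogonal family, and have to name it. A joint measurement does this without error. Local operations and classical communication (LOCC) may fail, even for product states \cite{B99}. Maximally entangled states are the standard test case, and a basic question is how few of them can defeat LOCC. As LOCC is hard to describe, one also studies the larger classes of separable (SEP) measurements and of measurements with positive partial transpose (PPT).

\begin{defn}
For a class $\mathsf M$ of measurements, $m_{\mathsf M}(d)$ is the least size of a set of orthogonal maximally entangled states in $\CC^d\otimes\CC^d$ that no measurement in $\mathsf M$ distinguishes perfectly.
\end{defn}

Two orthogonal states can always be distinguished by LOCC \cite{WSHV00}, and $d+1$ maximally entangled ones never can \cite{N05}. Yu, Duan and Ying \cite{YDY12} found four indistinguishable states for $d=4$. Cosentino and Russo \cite{CR14} reached $7d/8+1$ for large powers of two and posed the problem of finding sets of size $o(d)$. For PPT measurements there are none, since $m_{\mathrm{PPT}}(d)>d/2+1$ by a theorem of Nathanson \cite{N13}. For LOCC the best upper bounds are due to Yu and Oh \cite{YO15}: $d$ for all $d\geq4$, and $3d/4+1$ when $4\mid d$, the latter also for SEP.

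If messages travel in one direction only, three states can already be indistinguishable in arbitrarily large dimensions \cite{N13}. Two-way communication changes this. Lim \cite{L26} recently proved that $m_{\mathrm{SEP}}(d)\geq m_{\mathrm{LOCC}}(d)\geq d^{1/4-o(1)}$, and left open whether $m_{\mathrm{LOCC}}(d)$ grows linearly. Our main result shows that it does not, and solves the problem of Cosentino and Russo for LOCC.

\begin{thm}\label{main}
For every sufficiently large $d$ there is a set of at most $d/(\log d)^{1/100}$ orthogonal maximally entangled states in $\CC^d\otimes\CC^d$ such that
\begin{enumerate}
\item every LOCC measurement errs with probability at least $d^{-4}$ on one of the states;
\item some separable measurement distinguishes the states perfectly.
\end{enumerate}
\end{thm}

The bound in (1) does not depend on the number of rounds, so it also holds for limits of LOCC measurements. The method behind (2) determines $m_{\mathrm{SEP}}(d)$ up to logarithms.

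\begin{thm}\label{sep}
There is an absolute constant $c>0$ such that any $k\leq cd/(\log d)^2$ orthogonal maximally entangled states in $\CC^d\otimes\CC^d$ are perfectly distinguished by a separable measurement.
\end{thm}

The sets in Theorem \ref{main} are random, and the exponent $1/100$ has not been optimized. We do not determine the exact order of either threshold.

One step in our proof for separable measurements resembles an argument of Malikiosis \cite{M18} on Gabor frames. He arranges a window on $(\mathbb Z/p\mathbb Z)^2$ as a matrix, and obtains from the adjugate a vector that is exactly orthogonal to many time-frequency shifts of the window. Here the states are given by unitaries $U_1,\dotsc,U_k$, which take the place of the shifts. We arrange $U_1z,\dotsc,U_kz$ as a matrix, and an adjugate supplies product vectors orthogonal to all the states but one. Such dual vectors are familiar in state discrimination \cite{C98,L26}. What we add is that, as the window $z$ varies, they can be completed to an exact resolution of the identity.

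The proof of (1) uses probabilistic estimates. Each stage of a perfect protocol is a pair of positive matrices $P,Q$ with $P$ orthogonal to $U_jQU_i^*$ for all $i\neq j$. When the $U_i$ are time-frequency shifts over a group $G$, these are prescribed zeros of a short-time Fourier transform over $G\times G$. During the protocol $P\otimes Q$ must become concentrated. We show that for random $U_i$ the zeros survive a polylogarithmic gain in concentration only if a bounded potential drops by a definite amount, and that too many such drops are needed. Making a protocol continuous and stopping it at a chosen moment goes back to \cite{B99}; see also \cite{CLMO13,KKB11}.

Section \ref{BG} collects definitions and standard estimates, and Section \ref{SEP} treats separable measurements. In Section \ref{LOCC} we deduce Theorem \ref{main} from four lemmata on random unitaries, which are proved in Section \ref{RND}.

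\section{Background}\label{BG}

\subsection{Notation}

We write $\abs{\cdot}$ for the Euclidean norm, $\norm{\cdot}$ for the operator norm and $\norm{\cdot}_p$ for the Schatten norms. The letters $c,C$ denote positive absolute constants that may change from line to line. Lipschitz constants refer to $\norm{\cdot}_2$.

We identify $\CC^d\otimes\CC^d$ with the space $\mc H$ of $d\times d$ matrices, with $\scal{X,Y}=\Tr X^*Y$. Product vectors are the matrices $vy^*$, and $P\otimes Q$ denotes the operator $X\mapsto PXQ$. This absorbs a harmless transposition on the second factor. Orthogonal maximally entangled states have the form
\[\psi_i=U_i/\sqrt d,\qquad U_i\text{ unitary},\qquad \Tr U_i^*U_j=0\quad(i\neq j).\]
A \emph{density matrix} is a positive semidefinite matrix of trace one, and a \emph{pair} is a pair $(P,Q)$ of $d\times d$ density matrices.

\subsection{Definitions}

A \emph{measurement} consists of positive semidefinite operators $R_1,\dotsc,R_k$ on $\mc H$ with sum $I$. It errs on $\psi_i$ with probability $1-\scal{\psi_i,R_i\psi_i}$. It is \emph{separable} if each $R_i$ is a sum of operators $|x\rangle\langle x|$ with $x$ a product vector.

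An LOCC protocol is described by a finite rooted tree whose nodes carry operators $A\otimes B$ with $A,B\geq0$. The root carries $I\otimes I$. The children of a node carry $A_s\otimes B$ with $\sum_s A_s=A$, or else $A\otimes B_s$ with $\sum_s B_s=B$. Each leaf has a guess $i$, and $R_i$ is the sum over the leaves with that guess.

\subsection{Standard estimates}\label{std}

For a matrix $X$ with singular values $s_j$, put $\gamma(X)=\sum_j\min(s_j,1)^2$. This is an increasing function of $X^*X$. By the perturbation inequalities of Weyl and Mirsky \cite{Bh97}, $\sqrt\gamma$ is $1$-Lipschitz, and
\begin{equation}\label{gam}
\abs{\gamma(X)-\gamma(Y)}\leq\rank(X-Y),\qquad \abs{\gamma(X)-\gamma(Y)}\leq\norm{X^*X-Y^*Y}_1.
\end{equation}
The \emph{truncation} $K$ of $X$ is obtained by replacing each $s_j$ with $\min(s_j,1)$. Thus $K=SX$ with $\norm S\leq1$, while $\norm K\leq1$ and $\norm K_2^2=\gamma(X)$.

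Besides Gaussian concentration, we use the following facts.
\begin{enumerate}
\item[(a)] If $f$ is an $\ell$-Lipschitz real function of any number of independent Haar unitaries of size $d$, for the $\ell_2$-sum of the Hilbert--Schmidt metrics, then $\PP(\abs{f-\EE f}>\ell t)\leq2e^{-dt^2/12}$ \cite[Appendix]{MM13}.
\item[(b)] An $n_1\times n_2$ matrix $\Gamma$ with centered jointly Gaussian entries satisfies \cite[\S4.1]{T15}
\[\EE\norm\Gamma^2\leq C\log(n_1+n_2)\max(\norm{\EE\Gamma\Gamma^*},\norm{\EE\Gamma^*\Gamma}).\]
\item[(c)] A polynomial $F$ of degree at most two in Gaussian variables, with values in any normed space, satisfies $(\EE\norm F^2)^{1/2}\leq C\,\EE\norm F$ \cite[\S3.2]{PG99}.
\item[(d)] Let $0<\eta\leq1$. Any subset of the unit ball of a normed space of real dimension $n$ has an $\eta$-net of size $(3/\eta)^n$. The $d\times d$ matrices of rank at most $r$ with $\norm X_2\leq1$ have an $\eta$-net of size $(C/\eta)^{Crd}$ for $\norm{\cdot}_2$; apply \cite[Lemma 3.1]{CP11} to the real and imaginary parts.
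\end{enumerate}

\section{Separable measurements}\label{SEP}

For a window $z\in\CC^d$, let $Z=Z_z$ be the $d\times k$ matrix with columns $\psi_1z,\dotsc,\psi_kz$. Then $\scal{\psi_i,az^*}$ is the $i$th coordinate of $Z^*a$. We take $z$ to be a standard complex Gaussian vector, so that $\EE Z^*Z=I$ and $\EE ZZ^*=(k/d)I$.

\begin{prop}\label{crit}
There is an absolute constant $\varepsilon>0$ with the following property. If $k\leq\varepsilon d$, and the event $\mc G=\{\norm{Z^*Z-I}\leq1/2\}$ has probability at least $1-\varepsilon$, then a separable measurement distinguishes $\psi_1,\dotsc,\psi_k$ perfectly.
\end{prop}

\begin{proof}
Call a product vector \emph{admissible} if it is orthogonal to at least $k-1$ of the states. It suffices to write $I$ as a sum of operators $|x\rangle\langle x|$ with $x$ admissible, since the terms can then be grouped into a perfect measurement. These sums form a closed convex cone, because the admissible unit vectors form a compact set. By duality, we must show that $\Tr H\geq0$ for every Hermitian $H$ on $\mc H$ such that $\scal{x,Hx}\geq0$ for all admissible $x$.

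Let $\mc S$ be the span of the states. Put $s=\sum_i\scal{\psi_i,H\psi_i}$, let $h_i$ be the component of $H\psi_i$ in $\mc S^\perp$, and write the compression of $H$ to $\mc S^\perp$ as $\sum_r\pm|A_r\rangle\langle A_r|$ with $A_r\in\mc S^\perp$. Define
\[F=F_z=\sum_r\pm A_rzz^*A_r^*,\qquad Y=Y_z=[h_1z\ \cdots\ h_kz],\qquad \varphi=\norm F_1+\norm Y_1.\]
Then $\Tr H=s+\EE\Tr F$. The hypothesis on $H$, applied to $x=az^*$, reads
\begin{align}
a^*Fa&\geq0&&\text{if }Z^*a=0,\label{ad0}\\
\scal{\psi_i,H\psi_i}+2\re a^*h_iz+a^*Fa&\geq0&&\text{if }Z^*a=e_i.\label{ad1}
\end{align}

On $\mc G$ we solve these linear equations with the adjugate. The matrix
\[W=Z\adj(Z^*Z)/\det(Z^*Z)\]
satisfies $Z^*W=I$, $\norm W\leq2$, and $\norm{W^*X}_1\leq2\norm{Z^*X}_1$ for every $X$. Moreover, $\Pi=I-WZ^*$ is the orthogonal projection onto $\ker Z^*$. We have $\Pi F\Pi\geq0$ by \eqref{ad0}, and $\norm{F-\Pi F\Pi}_1\leq4\norm{Z^*F}_1$. Hence
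\[\Tr F\geq\norm F_1-8\norm{Z^*F}_1.\]
Let $V$ be the partial isometry in the polar decomposition of $\Pi Y$. As $Z^*V=0$, we may apply \eqref{ad1} to the columns of $W-V/2$ and add. This gives
\[0\leq s+4\norm{Z^*Y}_1-\norm{\Pi Y}_1+\tfrac14\norm F_1+C\norm{Z^*F}_1.\]
Since $\norm{\Pi Y}_1\geq\norm Y_1-2\norm{Z^*Y}_1$, we conclude that
\begin{equation}\label{pointwise}
s+\Tr F\geq\tfrac34\varphi-C(\norm{Z^*F}_1+\norm{Z^*Y}_1)\qquad\text{on }\mc G.
\end{equation}

We bound the error terms by Gaussian decoupling. For a fixed matrix $X$, concavity gives
\[\EE\norm{Z^*X}_1\leq\Tr(X^*\,\EE ZZ^*\,X)^{1/2}=\sqrt{k/d}\,\norm X_1.\]
Let $z'$ be an independent copy of $z$. Then $u=(z+z')/\sqrt2$ and $u'=(z-z')/\sqrt2$ are independent standard Gaussian vectors. For $A\in\mc S^\perp$ we have $\EE Z_{z'}^*Az'=0$. Expanding and averaging over $z'$ therefore yields
\[\EE_{z'}Z_{u'}^*F_u=2^{-3/2}Z^*(F+\EE F),\qquad \EE_{z'}Z_{u'}^*Y_u=\tfrac12Z^*Y.\]
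By Jensen's inequality and the independence of $u$ and $u'$,
\[\EE(\norm{Z^*F}_1+\norm{Z^*Y}_1)\leq4\sqrt{k/d}\;\EE\varphi.\]
Finally, $\EE(1_{\mc G^c}\varphi)\leq C\sqrt\varepsilon\,\EE\varphi$ by \S\ref{std}(c). Integrating \eqref{pointwise} over $\mc G$ and using $\abs{\Tr F}\leq\varphi$, we obtain
\[\PP(\mc G)\Tr H\geq(\tfrac34-C\sqrt\varepsilon)\,\EE\varphi,\]
which is nonnegative for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
With $u,u'$ as above, $\EE_{z'}Z_{u'}^*Z_u=\frac12(Z^*Z-I)$. Hence $\EE\norm{Z^*Z-I}^2\leq4\,\EE\norm{Z^*Z_{z'}}^2$. Let $\Gamma$ be the operator from $\CC^k$ to the Hilbert space of $k\times d$ matrices given by $\Gamma e_i=Z^*\psi_i$. For fixed $z$, the two variances of $Z^*Z_{z'}$ in \S\ref{std}(b) are $(k/d)\norm Z^2$ and $\norm\Gamma^2$.

By the same inequality, $\EE\norm Z^2\leq C\log d$. Next, $\EE\Gamma^*\Gamma=(k/d)I$, and for a matrix $X$ with rows $x_j^*$,
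\[\EE\abs{\Gamma^*X}^2=\sum_i\Big|\sum_j\psi_j^*\psi_ix_j\Big|^2\leq(k/d)^2\norm X_2^2.\]
Thus $\EE\norm\Gamma^2\leq C(k/d)\log d$. Altogether $\EE\norm{Z^*Z-I}^2\leq C(k/d)(\log d)^2$, and Proposition \ref{crit} applies by Markov's inequality.
\end{proof}

\section{LOCC measurements}\label{LOCC}

From now on $d$ is large, $k$ is the largest even integer not exceeding $d/(\log d)^{1/100}$, and
\[L=d/k,\qquad N=\lceil L^{30}\rceil,\qquad \delta=L^{-24},\qquad \lambda=L^{250}.\]
In particular, $\log d\sim L^{100}$.

\subsection{Measuring concentration}

For an operator $M$ on $\mc H$ define the norm
\[\nu(M)=\max\{\abs{\Tr MW}:\ \norm W_2\leq1,\ \norm W\leq d^{-1/2}\}.\]
Clearly $\nu(M)\leq\min(\norm M_2,\norm M_1/\sqrt d)$. If $\Theta$ is a projection of rank at most $d$ and $(P,Q)$ is a pair, then
\begin{equation}\label{nu}
\abs{\Tr M\Theta}\leq\sqrt d\,\nu(M),\qquad \nu(P\otimes Q)\geq\max(\norm P_2,\norm Q_2)/\sqrt d\geq1/d.
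\end{equation}
To see this, take $W$ proportional to $\Theta$, $P\otimes I$ or $I\otimes Q$. For $M\geq0$ put $\widehat M=\min(M,d^{-1/2})$, in the sense of functional calculus. If $\nu(M)\leq1$, then $\norm{\widehat M}_2\leq1$, since otherwise $W=\widehat M/\norm{\widehat M}_2$ would give $\Tr MW>1$.

For $\eta\leq1$, two pairs are \emph{$\eta$-close} if $\norm{P-P'}_2$ and $\norm{Q-Q'}_2$ are at most $\eta/\sqrt d$. Then $P\otimes Q-P'\otimes Q'=(P-P')\otimes Q+P'\otimes(Q-Q')$, and by \eqref{nu}
\begin{equation}\label{close}
\norm{(P-P')\otimes Q}_2+\norm{P'\otimes(Q-Q')}_2\leq3\eta\,\nu(P\otimes Q).
\end{equation}

We need a covering estimate. For $d/N\leq r\leq d$, the Hermitian matrices with $\rank X\leq r$ and $\norm X_1\leq3$ can be covered by
\begin{equation}\label{cover}
\exp(Crd\log L)
\end{equation}
Hilbert--Schmidt balls of radius $\delta/(2\sqrt d)$. Indeed, split off the $\lceil r/\log d\rceil$ eigenvalues of largest modulus. By \S\ref{std}(d), this part needs $\exp(Crd)$ balls of half that radius. The remainder has Hilbert--Schmidt norm at most $3\sqrt{(\log d)/r}\leq L^C/\sqrt d$, so it needs $\exp(Crd\log L)$ such balls. Taking $r=d$, we fix a $(\delta/\sqrt d)$-net $\mc N$ of the density matrices, consisting of density matrices, with $\log\abs{\mc N}\leq Cd^2\log L$.

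\begin{defn}
Let $P_0$ be a density matrix and $\Pi$ its spectral projection for $[0,N/d]$. A density matrix $P$ is \emph{anchored} at $P_0$ if $\norm{\Pi(P-P_0)\Pi}_1\leq L^{-39}$.

A \emph{spread family} is a sequence of $N$ pairs $(P_l,Q_l)$ such that all the $P_l$ are anchored at one density matrix, all the $Q_l$ are anchored at one density matrix, and the operators $M_l=P_l\otimes Q_l/\nu(P_l\otimes Q_l)$ satisfy
\[\norm{\widehat M_l}_2\geq L^{-4},\qquad \Tr\widehat M_l\widehat M_{l'}\leq L^{-180}\quad(l\neq l').\]
\end{defn}

\subsection{The states}

Given unitaries $U_1,\dotsc,U_k$, let $\bU:\CC^k\to\mc H$ have columns $\sqrt d\,U_i$, and let $\bU_J$ consist of the columns indexed by $J$. Put $T(M)=\bU^*M\bU$, and let $T^\circ(M)$ be this $k\times k$ matrix with its diagonal set to zero. Note that $\norm{T^\circ(M)}_1\leq2\norm{T(M)}_1$. A pair is \emph{quiet} if
\[\norm{T^\circ(P\otimes Q)}_1\leq L^{-22}d^{3/2}\,\nu(P\otimes Q).\]
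Let $G_1,\dotsc,G_k$ be independent Haar unitaries, and define $\bG$ from them in the same way as $\bU$.

\begin{lemma}\label{round}
There are an absolute constant $C_0$ and random unitaries $U_1,\dotsc,U_k$, with $U_j$ a function of $G_1,\dotsc,G_j$, such that the following event $\Omega$ has probability $1-o(1)$: the $U_i$ are pairwise orthogonal, $\norm{\bU-\bG}_2\leq8C_0k$, and
\begin{equation}\label{flat}
\Big\|\sum_i\alpha_iU_i\Big\|\leq C_0\abs\alpha\qquad(\alpha\in\CC^k).
\end{equation}
\end{lemma}

The next three lemmata refer to these unitaries.

\begin{lemma}\label{upper}
With probability $1-o(1)$, the inequality $\norm{T^\circ(M)}_1\leq CL^2d^{3/2}\norm M_2$ holds
\begin{enumerate}
\item for all $M=X\otimes Y$ with $X,Y$ Hermitian;
\item for all $M$ obtained from some $P\otimes Q$ with $P,Q\in\mc N$ by setting the eigenvalues above a threshold to zero.
\end{enumerate}
\end{lemma}

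\begin{lemma}\label{spread}
With probability $1-o(1)$, every spread family contains a pair that is not quiet.
\end{lemma}

\begin{lemma}\label{peak}
There is an absolute constant $c_0>0$ such that the following holds with probability $1-o(1)$. Let $d/2\leq n\leq d$. For $j\leq n$, let $x_j=v_jy_j^*$ with unit vectors $v_j,y_j$, and let $J_j\subseteq\{1,\dotsc,k\}$ omit at most $k/L$ indices. Let $o_1,\dotsc,o_n\in\mc H$ be orthonormal, and let $E,E'\subseteq\CC^d$ be subspaces of dimension at most $2d/L^2$. Then
\begin{equation}\label{cost}
\frac1n\sum_{j=1}^n\Big(\frac1k\abs{\bU_{J_j}^*x_j}^2+\norm{x_j-o_j}_2^2+L\dist(v_j,E)^2+L\dist(y_j,E')^2\Big)\geq c_0.
\end{equation}
\end{lemma}

For the rest of this section we fix unitaries for which all four conclusions hold.

\subsection{The cost of concentration}

Our potential is
\[h(P,Q)=\big(\Tr\sqrt P+\Tr\sqrt Q\big)/\sqrt d.\]
It is concave on pairs and takes values in $[0,2]$.

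\begin{prop}\label{step}
Let $\rho>0$, and let $(P,Q)$ be a random pair with $\nu(P\otimes Q)=\rho$ almost surely and $\EE\norm{T^\circ(P\otimes Q)}_1\leq4$. Suppose that $\EE(P\otimes Q)=P_0\otimes Q_0$ for a pair with $\nu(P_0\otimes Q_0)\leq\rho/\lambda$. Then
\[h(P_0,Q_0)-\EE h(P,Q)\geq L^{-94}.\]
\end{prop}

\begin{proof}
Suppose not. Taking partial traces gives $\EE P=P_0$ and $\EE Q=Q_0$. By operator concavity, $\sqrt{P_0}-\EE\sqrt P\geq0$, and likewise for $Q$. With $\Pi$ the spectral projection of $P_0$ for $[0,N/d]$, we get
\[\EE\norm{(\sqrt P-\sqrt{P_0})\Pi}_2^2=2\Tr\big(\Pi\sqrt{P_0}\,(\sqrt{P_0}-\EE\sqrt P)\big)\leq2\sqrt N\,L^{-94}\leq CL^{-79}.\]
Also $\norm{\Pi(P-P_0)\Pi}_1\leq2\norm{(\sqrt P-\sqrt{P_0})\Pi}_2$. By Markov's inequality, $P$ is anchored at $P_0$ with probability $1-o(1)$, and similarly $Q$ is anchored at $Q_0$. As $\rho\geq1/d$, the pair is also quiet with probability $1-o(1)$.

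Put $M=P\otimes Q/\rho$. Split the event on which these three properties hold according to whether $\norm{\widehat M}_2\geq L^{-4}$. One of the two parts has probability at least $1/3$. We condition on it, and write $\EE'$ for the conditional expectation. Then $\EE'M\leq3P_0\otimes Q_0/\rho$, so
\begin{equation}\label{test}
\EE'\Tr MW\leq3/\lambda\qquad\text{whenever }W\geq0,\ \norm W_2\leq1,\ \norm W\leq d^{-1/2}.
\end{equation}

\medskip
\noindent$\boxed{\norm{\widehat M}_2\geq L^{-4}}$ Take $N$ independent samples $M_1,\dotsc,M_N$. By \eqref{test} with $W=\widehat M_l$, and since $\widehat M_{l'}\leq M_{l'}$, the sum $\sum_{l\neq l'}\Tr\widehat M_l\widehat M_{l'}$ has mean at most $3N^2/\lambda<L^{-180}$. Its terms are nonnegative. Some outcome is therefore a spread family of quiet pairs, contrary to Lemma \ref{spread}.

\medskip
\noindent$\boxed{\norm{\widehat M}_2<L^{-4}}$ We construct, in batches, vectors that violate \eqref{cost}. Let $E_0$ and $E_0'$ be the spectral subspaces of $P_0$ and $Q_0$ for the eigenvalues above $L^2/d$. They have dimension at most $d/L^2$, and we start with $E=E_0$, $E'=E_0'$. Suppose that fewer than $d/2$ vectors $x_j$, with their $o_j$ and $J_j$, have been chosen. Let $\Theta$ project onto the span of these $o_j$.

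By \eqref{test}, some sample has $\Tr M\Theta\leq3\sqrt d/\lambda$. Choose a pair $(P',Q')\in\mc N^2$ that is $\delta$-close to it, and put $M'=P'\otimes Q'/\rho$. Then $\norm{M-M'}_2\leq3\delta$, and hence $\norm{\widehat{M'}}_2\leq2L^{-4}$. Let $F$ be the part of $M'$ with eigenvalues above $d^{-1/2}$, and let $m=\rank F$. We have $\norm{M'-F}_2\leq2L^{-4}$, and
\begin{equation}\label{F}
m\leq4L^{-8}d,\qquad \Tr F\geq\sqrt d\,\nu(F)\geq\sqrt d/2,\qquad \Tr F\Theta\leq4\delta\sqrt d.
\end{equation}
Let $p_1\geq p_2\geq\dotsb$ and $q_1\geq q_2\geq\dotsb$ be the eigenvalues of $P'$ and $Q'$, with orthonormal eigenvectors $v_a$ and $y_b$. Put $x_{ab}=v_ay_b^*$ and $\mu_{ab}=p_aq_b/\rho$. Then $F=\sum\mu_{ab}|x_{ab}\rangle\langle x_{ab}|$. This sum, and the sums over $(a,b)$ below, run over the $m$ cells with $\mu_{ab}>d^{-1/2}$. These cells form a Young diagram, so they have $a,b\leq m$.

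The sample is quiet, so Lemma \ref{upper} and \eqref{close} give $\norm{T^\circ(F)}_1\leq CL^{-2}d^{3/2}$. Thus the diagonal part of $T(F)$ lies within this trace distance of $T(F)$, which has rank at most $m$. By Mirsky's inequality, the diagonal entries other than the $m$ largest have sum at most $CL^{-2}d^{3/2}$. Let $J$ be the set of their indices. It omits $m\leq k/L$ indices, and
\begin{equation}\label{null}
\sum\mu_{ab}\,\frac1k\abs{\bU_J^*x_{ab}}^2\leq C\sqrt d/L.
\end{equation}

Let $\Pi_0\leq\Pi$ be the projection onto $E_0^\perp$. The matrix $\sum_{a\leq m}p_a\Pi_0v_av_a^*\Pi_0$ has rank at most $m$ and is dominated by $\Pi_0P'\Pi_0$. Its trace is thus at most the sum of the $m$ largest eigenvalues of $\Pi_0P'\Pi_0$. As $P$ is anchored at $P_0$, this gives
\[\sum_{a\leq m}p_a\dist(v_a,E_0)^2\leq mL^2/d+L^{-39}+\delta\leq5L^{-6}.\]
Moreover, $\sum_{b\leq L^2}q_b\leq L\norm{Q'}_2\leq2L\rho\sqrt d$ by \eqref{nu}. Hence
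\begin{equation}\label{leak}
\sum\mu_{ab}\,1_{b\leq L^2}\dist(v_a,E_0)^2\leq10L^{-5}\sqrt d,
\end{equation}
and the same holds with the two factors exchanged. By \eqref{F}--\eqref{leak}, the numbers
\[\beta_{ab}=\frac1k\abs{\bU_J^*x_{ab}}^2+2\norm{\Theta x_{ab}}_2^2+L\,1_{b\leq L^2}\dist(v_a,E_0)^2+L\,1_{a\leq L^2}\dist(y_b,E_0')^2\]
have average at most $C/L$ with respect to the weights $\mu_{ab}$. These weights are an integral of indicators of level sets. So there is a nonempty level set $\mc Y=\{(a,b):\mu_{ab}>t\}$, with $t\geq d^{-1/2}$, on which the unweighted average of $\beta_{ab}$ is at most $C/L$.

The new batch consists of the $x_{ab}$ with $(a,b)\in\mc Y$, each with the index set $J$. We adjoin $v_a$ to $E$ whenever $\mc Y$ has a cell $(a,b)$ with $b>L^2$. Since $\mc Y$ is a Young diagram, this adds at most $\abs{\mc Y}/L^2$ dimensions. We enlarge $E'$ in the same way.

It remains to choose the new $o_j$. Let $X$ be the isometry whose columns are the new vectors, and let $s_j$ be the singular values of $(I-\Theta)X$. The polar decomposition of this matrix provides an isometry $O$ into $\ker\Theta$ with
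\[\norm{X-O}_2^2=2\sum_j(1-s_j)\leq2\sum_j(1-s_j^2)=2\norm{\Theta X}_2^2.\]
We take the columns of $O$. The batch now contributes at most $\sum_{\mc Y}\beta_{ab}\leq C\abs{\mc Y}/L$ to the sum in \eqref{cost}, and later enlargements of $E,E'$ can only lower this contribution.

We stop as soon as there are $n\geq d/2$ vectors. Then $n\leq d$, both subspaces have dimension at most $2d/L^2$, and the left side of \eqref{cost} is at most $C/L<c_0$. This contradicts Lemma \ref{peak}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $\psi_i=U_i/\sqrt d$. For a unit vector $\alpha\in\CC^k$, the function $z\mapsto\abs{Z_z\alpha}$ has mean square $1$, and it is $C_0/\sqrt d$-Lipschitz by \eqref{flat}. Gaussian concentration and a net of size $e^{Ck}$ show that $\norm{Z^*Z-I}\leq1/2$ with probability $1-o(1)$. Part (2) follows from Proposition \ref{crit}.

For part (1), suppose that some protocol errs with probability at most $d^{-4}$ on each state. Discard the nodes that carry zero. By further splitting, without changing any guess, we may assume that $A$ and $B$ have rank one at every leaf. By grouping children, we may assume that the tree is binary.

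Run the protocol on the maximally mixed state, so that the node $A\otimes B$ is reached with probability $\Tr A\Tr B/d^2$. The operators
\[M=P\otimes Q,\qquad P=A/\Tr A,\quad Q=B/\Tr B,\]
along the random branch form a martingale. Each step moves $M$ to an endpoint of a segment through $M$, and one factor is constant on this segment. Replace each step by a Brownian motion on its segment, stopped at the endpoints. We obtain a bounded continuous martingale, all of whose values come from pairs, with the same final value $M_\infty$.

Let $\pi_i(w)$ be the probability of the leaf $w$ when the input is $\psi_i$. It equals $T(M_\infty)_{ii}$, evaluated at $w$, times the probability of $w$ in our process. Since $T(M_\infty)\geq0$, for $i\neq j$ we have
\[\EE\abs{T(M_\infty)_{ij}}\leq\sum_w\sqrt{\pi_i(w)\pi_j(w)}\leq2d^{-2}.\]
The last step is the Cauchy--Schwarz inequality, applied separately to the leaves with guess $i$ and to the others. Thus $\EE\norm{T^\circ(M_\infty)}_1\leq2$. By convexity, the same bound holds at every stopping time.

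The quantity $\nu(M)$ moves continuously from $1/d$ at the root to $d^{-1/2}$ at the leaves. Let $M_j=P_j\otimes Q_j$ be the value of the martingale when $\nu(M)$ first equals $\lambda^j/d$, for
\[0\leq j\leq j_0=\lfloor(\log d)/(2\log\lambda)\rfloor.\]
By optional stopping, $(M_j)$ is a martingale. For $j<j_0$, with probability at least $1/2$ the conditional mean of $\norm{T^\circ(M_{j+1})}_1$ at the $j$th stopping time is at most $4$. In that case Proposition \ref{step} applies to the conditional law of $(P_{j+1},Q_{j+1})$. In all cases the conditional mean of $h$ does not increase, by concavity. Therefore
\[2\geq h(P_0,Q_0)-\EE h(P_{j_0},Q_{j_0})\geq\tfrac12\,j_0L^{-94}\geq cL^6/\log L,\]
which is false for large $d$.\qed

\section{Random orthogonal unitaries}\label{RND}

\subsection{Proof of Lemma \ref{round}}

We move each $G_j$ slightly so that it becomes orthogonal to its predecessors. A correction in the same spirit, for random projections, is used in \cite{L26}.

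For unit vectors $\alpha,v,y$, the function $v^*(\sum\alpha_iG_i)y$ is $1$-Lipschitz and has mean zero. By \S\ref{std}(a) and nets of total size $e^{Cd}$, there is an absolute constant $C_0$ such that, with probability $1-o(1)$,
\begin{equation}\label{flatG}
\Big\|\sum\alpha_iG_i\Big\|\leq\tfrac12C_0\abs\alpha\qquad(\alpha\in\CC^k).
\end{equation}

Suppose that $U_1,\dotsc,U_{j-1}$ are orthogonal and satisfy \eqref{flat}. Let $\pi$ be the orthogonal projection onto their span $\mc W$. Then $\norm W\leq C_0\norm W_2/\sqrt d$ for $W\in\mc W$. We claim that, with conditional probability at least $1-Ce^{-ck}$,
\begin{equation}\label{start}
\norm{\pi G_j}_2\leq2\sqrt{k/d},\qquad \abs{\Tr(W^*G_jW^*G_j)}\leq\tfrac14\norm W_2^2\quad(W\in\mc W).
\end{equation}
Indeed, $\norm{\pi G_j}_2$ is $1$-Lipschitz and has mean at most $\sqrt{k/d}$. For a fixed unit $W$, the trace has mean zero by phase invariance, and it is $2C_0/\sqrt d$-Lipschitz. So \S\ref{std}(a) and a net of size $e^{Ck}$ prove the claim.

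When \eqref{start} holds, consider the flow
\[\dot U=UW^*U-W,\qquad W=\pi U,\qquad U(0)=G_j.\]
It stays in the unitary group, because $U^*\dot U$ is skew-Hermitian there. As long as $\norm{U-G_j}\leq1/8$, we have
\[\frac{d}{dt}\norm W_2^2=2\re\Tr(W^*UW^*U)-2\norm W_2^2\leq-\norm W_2^2,\]
and hence $\norm{\dot U}\leq2\norm W\leq4C_0e^{-t/2}\sqrt k/d$. The flow therefore never leaves this neighbourhood. It converges to a unitary $U_j\perp\mc W$ with $\norm{U_j-G_j}\leq8C_0\sqrt k/d$. If any hypothesis of this step fails, we put $U_j=G_j$.

Suppose that \eqref{flatG} holds and that the first $j$ steps succeed. Then $U_1,\dotsc,U_j$ satisfy \eqref{flat}, since $C_0/2+8C_0k/d\leq C_0$. Thus all steps succeed with probability $1-o(1)$. In that case $\norm{\bU-\bG}_2\leq d\sqrt k\max_j\norm{U_j-G_j}\leq8C_0k$.\qed

\medskip

We record some consequences. On $\Omega$, \eqref{flat} gives
\begin{equation}\label{prod}
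\abs{\bU^*(vy^*)}\leq C_0\sqrt d\,\abs v\abs y.
\end{equation}
If $f\geq0$ is an $\ell$-Lipschitz function on the operators $\CC^k\to\mc H$, then \S\ref{std}(a) and the bound on $\norm{\bU-\bG}_2$ give
\begin{equation}\label{conc}
\PP\big(\Omega\cap\{\abs{f(\bU)-\EE f(\bG)}>\ell t\}\big)\leq2e^{-ct^2}\qquad(t\geq Ck).
\end{equation}
Here $\EE f$ may be replaced by $(\EE f^2)^{1/2}$, which differs from it by at most $C\ell$. Write $\bU',\bG'$ for the first $k/2$ columns and $\bU'',\bG''$ for the others. Since $\bU'$ is a function of $\bG'$, the estimate \eqref{conc} also holds conditionally on $\bG'$, for functions of $\bU''$ that may depend on $\bU'$.

The columns of $\bG$ are independent and have covariance $I$. By \S\ref{std}(a), each column $g$ satisfies $\EE\abs{Kg}^4\leq C\norm K_2^4$ for any operator $K$ defined on $\mc H$. So for $\abs J=n$,
\begin{equation}\label{mom}
\EE\norm{K\bG_J}_2^2=n\norm K_2^2,\qquad \EE\norm{K\bG_J}_4^4\leq Cn\norm K_2^4+n^2\norm K^2\norm K_2^2.
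\end{equation}
In the remaining proofs, all exceptional events are understood to be intersected with $\Omega$.

\subsection{Proof of Lemma \ref{upper}}

Fix a Hermitian $M$ with $\norm M_2=1$ that has an orthonormal eigenbasis of product vectors. Write $M=M_1+M_2$, where $M_1$ carries the $d$ eigenvalues of largest modulus. Then $\norm{M_1}_1\leq\sqrt d$, so $\norm{T(M_1)}_1\leq C_0^2d^{3/2}$ by \eqref{prod}. Also $\norm{M_2}\leq d^{-1/2}$.

For fixed $Y$, the function $\norm{\bG_J^*Y}_1$ of $\bG_J$ is $\norm Y_2$-Lipschitz and has mean at most $k\norm Y_2$. We apply this conditionally on $\bG_{J^c}$. By \S\ref{std}(a), outside an event of probability $e^{-cL^2d^2}$,
\[\norm{M_2\bG}_2\leq2L\sqrt d,\qquad \norm{\bG_J^*M_2\bG_{J^c}}_1\leq2Ld\,\norm{M_2\bG_{J^c}}_2\quad\text{for all }J.\]
The off-diagonal part of a matrix is four times the average of its $J\times J^c$ blocks over all $2^k$ sets $J$. So the off-diagonal part of $\bG^*M_2\bG$ has trace norm at most $16L^2d^{3/2}$. Passing from $\bG$ to $\bU$ changes $\bG^*M_2\bG$, in trace norm, by at most
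\[2\norm{\bU-\bG}_2\norm{M_2\bG}_2+\norm{\bU-\bG}_2^2\norm{M_2}\leq Cd^{3/2}.\]
This proves the inequality for the fixed $M$, with failure probability $e^{-cL^2d^2}$.

There are at most $\exp(Cd^2\log L)$ operators in (2), so a union bound covers them. It also covers $X\otimes Y$ for $X,Y$ in a $1/4$-net, of size $e^{Cd^2}$, of the Hermitian matrices of Hilbert--Schmidt norm one. Bilinearity then gives (1) with twice the constant.\qed

\subsection{Proof of Lemma \ref{spread}}

First fix a spread family. We show that, with failure probability $e^{-cLd^2}$,
\begin{equation}\label{loud}
\max_l\norm{T^\circ(M_l)}_1\geq L^{-21}d^{3/2}.
\end{equation}
Put $n=k/2$, $\mu=L^{10}/\sqrt d$ and $B_l=\min(M_l,\mu)$. By \eqref{nu}, $\rank(M_l-B_l)\leq L^{-10}d$. Since $B_l\leq L^{10}\widehat M_l$, H\"older's inequality with exponents $4,2,4$ gives
\[\norm{B_lB_{l'}}_1\leq\big(\norm{B_l}_2\norm{B_{l'}}_2\Tr B_lB_{l'}\big)^{1/2}\leq L^{-70}\qquad(l\neq l').\]
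So the block matrix $\Gamma=(B_lB_{l'})_{l,l'}$ and its block diagonal part $D$ satisfy $\norm{\Gamma-D}_1\leq1$ and $\norm D\leq\mu^2$. The operator $\Sigma=\sum_lB_l^2$ has the same nonzero eigenvalues as $\Gamma$. Hence its spectral projection $\Pi$ for $[0,2\mu^2]$ has corank at most $\mu^{-2}=L^{-20}d$.

For $\bV:\CC^n\to\mc H$ consider the block rows
\[\mc A(\bV)=[M_l\bV]_{l\leq N},\qquad \mc A_1(\bV)=[B_l\bV]_{l\leq N},\qquad \mc A_2(\bV)=[B_l\Pi\bV]_{l\leq N}.\]
Any two of them differ by an operator of rank at most $2NL^{-10}d$. The map $\mc A_2$ is $\sqrt2\mu$-Lipschitz, because $\Pi\Sigma\Pi\leq2\mu^2I$.

The operator $K_l=L^{-4}\widehat M_l/\norm{\widehat M_l}_2$ satisfies $K_l^2\leq B_l^2$, $\norm{K_l}_2=L^{-4}$ and $\norm{K_l}\leq d^{-1/2}$. From $\gamma(X)\geq\norm X_2^2-\norm X_4^4$ and \eqref{mom} we get
\[\EE\gamma(B_l\bG')\geq\EE\gamma(K_l\bG')\geq nL^{-8}/2=L^{-9}d/4.\]
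The Gram matrix of $\mc A_1(\bG')$ is $(I_N\otimes\bG')^*\Gamma(I_N\otimes\bG')$, where $I_N\otimes\bG'$ is block diagonal with $N$ copies of $\bG'$. Replacing $\Gamma$ by $D$ changes it by at most $n\norm{\Gamma-D}_1\leq n$ in expected trace norm. By \eqref{gam},
\[\EE\gamma(\mc A_2(\bG'))\geq NL^{-9}d/4-n-2NL^{-10}d\geq L^{21}d/5.\]
Apply \eqref{conc} to $\sqrt{\gamma(\mc A_2(\cdot))}$, with $t$ a small multiple of $\sqrt{L^{21}d}/\mu=\sqrt L\,d$, and use \eqref{gam} again. With failure probability $e^{-cLd^2}$,
\[g:=\gamma(\mc A(\bU'))\geq L^{21}d/20.\]

Now condition on a value of $\bG'$ for which this holds. Let $K$ be the truncation of $\mc A(\bU')^*$. By \eqref{mom}, $\EE\norm{K\bG''}_2^2=ng$ and $\EE\norm{K\bG''}_4^4\leq Cng^2$. H\"older's inequality gives $\EE\norm{K\bG''}_1\geq cn\sqrt g$. The function $\norm{K\bV}_1$ is $\sqrt n$-Lipschitz, so \eqref{conc} shows that, with failure probability $2e^{-cng}$,
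\[\norm{\mc A(\bU')^*\bU''}_1\geq\norm{K\bU''}_1\geq cn\sqrt g\geq cL^{19/2}d^{3/2}.\]
The matrix on the left consists of the $N$ blocks $(\bU')^*M_l\bU''$, and each is a submatrix of $T^\circ(M_l)$. Dividing by $N$ proves \eqref{loud}.

Next we pass to all spread families. Let $P$ be anchored at $P_0$, and let $S$ be the compression of $P-P_0$ that appears in the definition. The projection there has corank at most $d/N$, so $\rank(P-P_0-S)\leq2d/N$. After removing the $\lceil d/N\rceil$ eigenvalues of $S$ of largest modulus, we are left with Hilbert--Schmidt norm at most $L^{-39}\sqrt{N/d}\leq2\delta/\sqrt d$. Thus $P$ is within $2\delta/\sqrt d$ of $P_0+X$, for some Hermitian $X$ with $\rank X\leq4d/N$ and $\norm X_1\leq3$.

A spread family is approximated in this way by two density matrices and $2N$ such matrices $X$. By \eqref{cover}, we can therefore choose $\exp(Cd^2\log L)$ spread families so that every spread family is $8\delta$-close, pair by pair, to a chosen one. The choice does not depend on the unitaries. With probability $1-o(1)$, all the chosen families satisfy \eqref{loud}, and the conclusion of Lemma \ref{upper} holds. By \eqref{close}, every spread family then contains a pair with
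\[\norm{T^\circ(P\otimes Q)}_1\geq\big((1-24\delta)L^{-21}-CL^2\delta\big)\,d^{3/2}\,\nu(P\otimes Q).\]
This pair is not quiet.\qed

\subsection{Proof of Lemma \ref{peak}}

We may assume that $E$ and $E'$ have dimension $s=\lfloor2d/L^2\rfloor$. Write the projection of $v_j$ onto $E$ as $S\alpha_j$, where $S:\CC^s\to\CC^d$ is an isometry and $\abs{\alpha_j}\leq1$. Replace $S$ and the $\alpha_j$ by points of fixed $1/L$-nets of the isometries, in the operator norm, and of the unit ball. This produces vectors $v_j'$ with $\abs{v_j'}\leq1$ and $\abs{v_j-v_j'}\leq\dist(v_j,E)+2/L$. Define $y_j'$ in the same way, and put $x_j'=v_j'(y_j')^*$. Each $J_j$ can be chosen in at most $\exp(C(k/L)\log L)$ ways. So the number of possible data $(n,(x_j'),(J_j))$ is at most
\[\exp(Cd^2L^{-2}\log L).\]

Fix such data, and suppose that $\sum_j\norm{x_j'-o_j}_2^2\leq n/100$ for some orthonormal system $(o_j)$. For $i\leq k$, let $X_i$ have as columns the $x_j'$ with $i\in J_j$, and let $K_i$ be the truncation of $X_i^*$. The function
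\[f(\bV)=\Big(\sum_i\abs{K_i\bV e_i}^2\Big)^{1/2}\]
is $1$-Lipschitz, and $f(\bU)^2\leq\sum_j\abs{\bU_{J_j}^*x_j'}^2$. Compare $X_i$ with the isometry formed by the corresponding $o_j$. Since $\sqrt\gamma$ is $1$-Lipschitz,
\[\big(\EE f(\bG)^2\big)^{1/2}=\Big(\sum_i\gamma(X_i)\Big)^{1/2}\geq\Big(\sum_j\abs{J_j}\Big)^{1/2}-\frac{\sqrt{nk}}{10}\geq\frac45\sqrt{nk}.\]
As $\sqrt{nk}/k\to\infty$, we may apply \eqref{conc}. With failure probability $2e^{-cd^2/L}$,
\begin{equation}\label{quarter}
\frac1{nk}\sum_j\abs{\bU_{J_j}^*x_j'}^2\geq\frac14.
\end{equation}
By a union bound, \eqref{quarter} holds for all such data with probability $1-o(1)$.

Now suppose that \eqref{cost} fails, and put $\eta_j=\abs{v_j-v_j'}+\abs{y_j-y_j'}$. The average of $L\eta_j^2$ is at most $C(c_0+1/L)$. We have $\norm{x_j-x_j'}_2\leq\eta_j$. Also $x_j-x_j'$ is a sum of two product vectors, so \eqref{prod} gives
\[\frac1k\abs{\bU^*(x_j-x_j')}^2\leq C_0^2L\eta_j^2.\]
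Hence both $\frac1n\sum_j\norm{x_j'-o_j}_2^2$ and the left side of \eqref{quarter} are at most $C(c_0+1/L)$. For small $c_0$ and large $d$, this contradicts \eqref{quarter}.\qed

\end{document}
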